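\documentclass[12pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rem}[thm]{Remark}
\newcommand{\C}{\mathscr{C}}
\newcommand{\X}{\mathscr{X}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\al}{\alpha}
\newcommand{\om}{\Omega}
\newcommand{\pa}{\partial}
\newcommand{\va}{\varepsilon}
\newcommand{\ol}{\overline}
\allowdisplaybreaks

\begin{document}

\title{\textbf{Sharp Schauder estimates for linearized very fast diffusion and related equations in bounded domains}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give necessary and sufficient conditions, on the exponents and on the domain, for intrinsic Schauder estimates to hold for $v_t-d^\al(a^{ij}v_{ij}+b^iv_i)+cv=d^\beta f$ with zero boundary values. Here $d$ is the distance to the boundary and $\al<2$. This extends a theorem of Jin, Tu, Xiong and Zheng to its full range. The range includes the exponent $\beta=1$, at which no corner compatibility condition is needed. Unless $\beta=\al$, the boundary need not be of class $C^2$.

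\medskip
\noindent{\it Keywords}: Schauder estimates, degenerate equation, optimal boundary regularity.

\medskip
\noindent{\it MSC (2020)}: Primary 35B65; Secondary 35K20, 35K65, 35K67.
\end{abstract}

\section{Introduction}

Let $\om\subset\R^n$, $n\ge1$, be a bounded $C^1$ domain with inner unit normal $\nu$, let $d(x)=\operatorname{dist}(x,\pa\om)$, and fix $T>0$. We ask for which exponents $\al<2$ and $\beta\in\R$, and in which domains, Schauder estimates hold for
\begin{equation}\label{eq:main}
\begin{cases}
Lv:=v_t-\omega^\al(a^{ij}v_{ij}+b^iv_i)+cv=\omega^\beta f&\text{in }\om\times(0,T],\\
v=0&\text{on }\pa\om\times(0,T],\\
v(\cdot,0)=g_0&\text{in }\ol\om.
\end{cases}
\end{equation}
Regularity is measured in the H\"older space $\C^\gamma$ of the intrinsic distance of $L$, recalled in Section \ref{sec:spaces}. Along $\pa\om$, a function in $\C^\gamma$ is H\"older continuous in $x$ with the Euclidean exponent
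\[
\sigma:=(1-\al/2)\gamma .
\]
We always assume $0<\gamma<1$ and $\sigma<1$. The second condition follows from the first when $\al\ge0$. The weight $\omega$ may depend on $t$, the matrix $(a^{ij})$ is symmetric, and for some $\lambda\in(0,1]$,
\begin{equation}\label{eq:structure}
\omega\ge\lambda d,\qquad a^{ij}\xi_i\xi_j\ge\lambda|\xi|^2,\qquad
\|(\omega/d,\,a^{ij},\,b^i,\,c)\|_{\C^\gamma(\om\times[0,T])}\le\lambda^{-1}.
\end{equation}

Such problems arise when $\pa_t(v^p)=p\Delta v$, that is, $v_t=v^\al\Delta v$ with $\al=1-p$, is linearized at a solution comparable to $d$. The ranges $\al<0$, $0<\al<1$ and $1<\al<2$ correspond to the fast diffusion, porous medium and very fast diffusion equations. Their optimal boundary regularity was found by Jin--Xiong \cite{JX}, Jin--Ros-Oton--Xiong \cite{JRX} and Jin--Tu--Xiong--Zheng \cite{JTXZ2}, respectively. In the last range, Jin--Tu--Xiong--Zheng \cite[Theorem 1.1]{JTXZ} proved Schauder estimates for \eqref{eq:main} in smooth domains, with $\omega\in C^3(\ol\om)$, under the conditions
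\begin{equation}\label{eq:old}
1<\al<2,\qquad \al-1<\beta\le\frac\al2,\qquad 0<\gamma<\gamma^*:=\frac{2-2\al+2\beta}{2-\al}.
\end{equation}
Our aim is to replace these hypotheses by conditions that are both necessary and sufficient.

We call $(\al,\beta,\gamma)$ \emph{admissible} if
\begin{itemize}
\item[(A0)] $\beta>\al-2$;
\item[(A1)] either $\beta+\sigma<1$ or $\beta=1$;
\item[(A2)] either $\beta+\sigma<\al$ or $\beta=\al$.
\end{itemize}
Every triple in \eqref{eq:old} is admissible. The condition on the domain is
\begin{equation}\label{eq:domain}
\pa\om\in C^{2,\sigma}\ \text{ if }\beta=\al,\qquad \pa\om\in C^{1,\varpi}\ \text{ if }\beta\ne\al.
\end{equation}
Here $C^{1,\varpi}$ means that $|\nu(x)-\nu(y)|\le C\varpi(|x-y|)$ on $\pa\om$, where
\[
\varpi(r)=
\begin{cases}
r^\sigma&\text{if }\beta<\al-1,\\
r^\sigma/\log(e+1/r)&\text{if }\beta=\al-1,\\
r^{1-\al+\beta+\sigma}&\text{if }\beta>\al-1.
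\end{cases}
\]

A classical solution is one in $C^{2,1}_{x,t}(\om\times(0,T])\cap C(\ol\om\times[0,T])$, and $C_0(\ol\om)$ consists of the continuous functions that vanish on $\pa\om$. For a compact interval $I$, let $\X(\om\times I)$ be the space of all $v\in C^{2,1}_{x,t}(\om\times I)\cap C(\ol\om\times I)$ that vanish on $\pa\om\times I$ and have finite norm
\[
\|v\|_{\X}:=\|v\|_{L^\infty}+\|d^{-\beta}v_t\|_{\C^\gamma}+\|d^{\al-\beta}D^2v\|_{\C^\gamma}.
\]
Its time-independent elements form the space $\X(\om)$.

\begin{thm}\label{thm:main}
Let $(\al,\beta,\gamma)$ be admissible, and assume \eqref{eq:structure} and \eqref{eq:domain}. For every $f\in\C^\gamma(\om\times[0,T])$ and $g_0\in C_0(\ol\om)$, problem \eqref{eq:main} has a unique classical solution $v$, and the following hold.
\begin{enumerate}
\item[(i)] For every $t_*\in(0,T)$ we have $v\in\X(\om\times[t_*,T])$ and
\[
\|v\|_{\X(\om\times[t_*,T])}\le C_{t_*}\big(\|g_0\|_{L^\infty(\om)}+\|f\|_{\C^\gamma(\om\times[0,T])}\big).
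\]
With $a^{\nu\nu}=a^{ij}\nu_i\nu_j$, the traces on $\pa\om\times(0,T]$ satisfy
\begin{equation}\label{eq:traces}
\begin{aligned}
&\omega^{-\beta}v=\omega^{-\beta}v_t=0&&\text{if }\beta\ne1,\\
&\omega^{\al-\beta}D^2v=\frac{\omega^{-\beta}(v_t+cv)-f}{a^{\nu\nu}}\,\nu\otimes\nu&&\text{if }\beta\ne\al.
\end{aligned}
\end{equation}
\item[(ii)] We have $v\in\X(\om\times[0,T])$ if and only if $g_0\in\X(\om)$ and, in case $\beta\neq1$,
\begin{equation}\label{eq:compat}
\omega^{\al-\beta}(a^{ij}D_{ij}g_0+b^iD_ig_0)=-f\quad\text{on }\pa\om\times\{0\}.
\end{equation}
In that event,
\[
\|v\|_{\X(\om\times[0,T])}\le C\big(\|g_0\|_{\X(\om)}+\|f\|_{\C^\gamma(\om\times[0,T])}\big).
\]
\end{enumerate}
The constant $C$ depends only on $n,\al,\beta,\gamma,\lambda,T,\om$, and $C_{t_*}$ depends in addition on $t_*$.
\end{thm}

The drift term in \eqref{eq:compat} vanishes unless $\beta=\al$. Our second result shows that none of the conditions (A0)--(A2) and \eqref{eq:domain} can be weakened.

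\begin{thm}\label{thm:converse}
Let $n\ge2$, let $\om$ be a bounded $C^1$ domain, and let $\al<2$, $\beta\in\R$. Suppose that \eqref{eq:main} has a classical solution in $\X(\om\times[T/2,T])$ for all $f\in\C^\gamma(\om\times[0,T])$, all $g_0\in C_0(\ol\om)$, and all operators that satisfy \eqref{eq:structure} for some $\lambda$ and have $a^{ij}=a\delta_{ij}$, $b^i=c=0$. Then $(\al,\beta,\gamma)$ is admissible and \eqref{eq:domain} holds.

If $\pa\om$ is smooth, it suffices to make this assumption for the single operator $\pa_t-d^\al\Delta$.
\end{thm}

The norm of the space $\C^{2+\gamma}_{\al,\beta}$ in \cite{JTXZ} is equivalent to $\|v\|_\X+\|v\|_{\C^\gamma}+\|Dv\|_{\C^\gamma}$. Its exact range follows as well.

\begin{cor}\label{cor:gradient}
Let $n\ge2$ and let $\pa\om$ be smooth. The conclusions of Theorem \ref{thm:main} hold with the $\C^{2+\gamma}_{\al,\beta}$ norm in place of the $\X$ norm if and only if $(\al,\beta,\gamma)$ is admissible and $\sigma\le1-\al+\beta$. For $1<\al<2$, this means that one of the following holds:
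\[
\begin{array}{lll}
\al-1<\beta<\al/2&\text{and}&\gamma\le\gamma^*;\\[1mm]
\al/2\le\beta<1&\text{and}&\gamma<(2-2\beta)/(2-\al);\\[1mm]
\beta=1&\text{and}&\gamma<\min\{1,(2\al-2)/(2-\al)\}.
\end{array}
\]
In these cases smoothness of $\pa\om$ can be replaced by $\pa\om\in C^{1,1-\al+\beta+\sigma}$.
\end{cor}

\begin{rem}
For $1<\al<2$, the admissible range of $\gamma$ shrinks to nothing as $\beta\uparrow1$, yet it is nonempty at $\beta=1$. This exponent is the natural one for the nonlinear equation. If $v_t=v^\al\Delta v$ and $v/d\in\C^\gamma$ is bounded away from zero, we may take $\omega=v$, $\beta=1$ and $f=0$. For small $\gamma$ and $\pa\om\in C^{1,2-\al+\sigma}$, Theorem \ref{thm:main} then gives $v_t/v\in\C^\gamma$ and $|D^2v|\le Cd^{1-\al}$ for positive times. The latter bound yields the optimal $C^{1,2-\al}$ regularity obtained for smooth domains in \cite{JTXZ2}.
\end{rem}

\begin{rem}
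When $n=1$, equality $\beta+\sigma=\al$ is also allowed in (A2). When $\al\ge2$, part (i) of Theorem \ref{thm:main} fails for every $\beta$. See Remarks \ref{rem:1d} and \ref{rem:2}.
\end{rem}

The conditions have a simple origin. Under the scaling $(x,t)\mapsto(rx,r^{2-\al}t)$, the first homogeneous solutions of $v_t=x_n^\al\Delta v$ that vanish on $\{x_n=0\}$ are
\[
x_n,\qquad x_ix_n\ \ (i<n),\qquad tx_n+\frac{x_n^{3-\al}}{(2-\al)(3-\al)},
\]
of degrees $1$, $2$ and $3-\al$. A constant $f$ produces a profile of degree $\mu=2-\al+\beta$, and the Schauder estimate amounts to a boundary expansion of order $\mu+\sigma$. Conditions (A1) and (A2) say that neither $2$ nor $3-\al$ lies in $(1,\mu+\sigma]$, unless it equals $\mu$.

As in \cite{JTXZ}, we combine a pointwise boundary expansion, obtained by the iteration of Caffarelli \cite{Caf}, with rescaled interior estimates. Three features allow us to reach the full range. First, we expand in functions of a regularized distance, in the spirit of Lieberman \cite{Lie85}, and never flatten the boundary. Second, when $\beta=1$ or $\beta=\al$ we add the homogeneous solutions of degree $\mu$ to the expansion. Third, we estimate only oscillations on Whitney cylinders. The coefficient of the linear term is therefore allowed to diverge, so the values $\mu=1$ and $\mu+\sigma=1$ need no separate iteration. The necessity of \eqref{eq:domain} comes from a flatness estimate for $\pa\om$ in terms of the gradient of one stationary solution.

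Schauder theory in an intrinsic metric goes back to Daskalopoulos--Hamilton \cite{DH} for $\al=1$, and was adapted by Kim--Lee \cite{KL} to the Dirichlet problem with $0<\al<1$. Degtyarev \cite{Deg} studied related weighted spaces and the vanishing of their mixed traces. For $\al<1$ and a flat boundary, Lee--Yun \cite{LY} proved boundary $C^{1,\theta}$ and $C^{2,\theta}$ estimates for fully nonlinear equations, and Yun \cite{Yun} obtained the optimal $C^{2,1-\al}$ regularity for a homogeneous model equation. The solution of degree $3-\al$ above appears in \cite{LY}. Weighted estimates for uniformly elliptic equations in domains less regular than $C^2$ are due to Gilbarg--H\"ormander \cite{GH}. We also mention Dong--Phan--Tran \cite{DPT} for Sobolev estimates, Kim--Lee--Yun \cite{KLY} for degeneracy in the normal direction only, Audrito--Fioravanti--Vita \cite{AFV} and Dong--Jeon \cite{DJ} for equations in divergence form, and Han--Xie \cite{HX} and Dong--Ryu \cite{DR} for $\al=2$.

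Section \ref{sec:spaces} collects the facts about the function spaces. Section \ref{sec:holder} contains the barrier estimates and the existence of solutions. The boundary expansion is proved in Section \ref{sec:expansion}, and Theorem \ref{thm:main} in Section \ref{sec:global}. Section \ref{sec:necessity} proves Theorem \ref{thm:converse} and Corollary \ref{cor:gradient}.

\section{Notation and function spaces}\label{sec:spaces}

Throughout, we write
\[
m=2-\al,\qquad m_*=\min\{1,m\},\qquad\mu=m+\beta,\qquad\kappa=\mu+\sigma.
\]
Thus $\sigma=m\gamma/2<m_*$, and admissibility reads
\[
\mu>0,\qquad \kappa<1+m\ \text{ or }\ \mu=1+m,\qquad \kappa<2\ \text{ or }\ \mu=2.
\]
In particular, admissible exponents satisfy $\mu\le1+m_*$. We also set
\[
\Theta(r)=1+\int_r^{\operatorname{diam}\om}w^{\mu-2}\,dw .
\]
This is comparable to $r^{\mu-1}$, $\log(e+1/r)$ or $1$ according as $\mu<1$, $\mu=1$ or $\mu>1$. Hence $\varpi(r)\approx r^{\kappa-1}/\Theta(r)$.

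\subsection{The intrinsic distance and Whitney cylinders}

For $z=(x,t)$ and $\bar z=(\bar x,\bar t)$, let
\[
s[z,\bar z]=\frac{|x-\bar x|}{(d(x)+d(\bar x)+|x-\bar x|)^{\al/2}}+|t-\bar t|^{1/2}.
\]
We put $[u]_{\C^\gamma}=\sup|u(z)-u(\bar z)|/s[z,\bar z]^\gamma$ and $\|u\|_{\C^\gamma}=\|u\|_{L^\infty}+[u]_{\C^\gamma}$. For $1<\al<2$ this gives the space of \cite{JTXZ}. The space $\C^\gamma(\om\times I)$ is an algebra, its elements extend continuously to $\ol\om\times I$, and
\begin{equation}\label{eq:bdholder}
|u(z)-u(\bar z)|\le C[u]_{\C^\gamma}\big(|x-\bar x|+|t-\bar t|^{1/m}\big)^\sigma\qquad\text{if }\bar x\in\pa\om.
\end{equation}

For $z=(x,t)$ and $r=d(x)>0$, define the Whitney cylinders
\[
W(z)=B_{r/4}(x)\times(t-r^m,t],\qquad W'(z)=B_{r/2}(x)\times(t-2r^m,t].
\]
They are always intersected with the time interval under consideration. On either one we use the scaled norms
\[
[u]^*_W=\sup_{z_1,z_2\in W}\frac{|u(z_1)-u(z_2)|}{\big(|x_1-x_2|/r+|t_1-t_2|^{1/2}/r^{m/2}\big)^\gamma},\qquad |u|^*_W=\sup_W|u|+[u]^*_W.
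\]

\begin{lem}\label{lem:whitney}
The seminorm $[u]_{\C^\gamma(\om\times I)}$ is comparable to
\[
K:=\sup_{z\in\om\times I}d(x)^{-\sigma}[u]^*_{W(z)},
\]
with constants depending only on $\al,\gamma,\om$ and an upper bound for $|I|$. The same holds with $W'$ in place of $W$.
\end{lem}

\begin{proof}
On $W'(z)$, the $\gamma$-th power of $s$ is comparable to $r^\sigma$ times the denominator in $[u]^*$. So it remains to prove $[u]_{\C^\gamma}\le CK$. We may treat increments in $x$ and in $t$ separately.

Let $t=\bar t$. If $|x-\bar x|<d(x)/4$, both points lie in $W(z)$. Otherwise $R:=d(x)+d(\bar x)+|x-\bar x|\approx|x-\bar x|$, and $s[z,\bar z]^\gamma\approx R^\sigma$. Since $\om$ is Lipschitz, $x$ and $\bar x$ are joined by a chain of points $y_j$ with $|y_{j+1}-y_j|<d(y_j)/4$ and $d(y_j)\le CR$, such that each dyadic interval contains at most $C$ of the numbers $d(y_j)$. Hence $|u(z)-u(\bar z)|\le K\sum_jd(y_j)^\sigma\le CKR^\sigma$.

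Let $x=\bar x$ and $R=|t-\bar t|^{1/m}$. If $R<d(x)$, both points lie in one cylinder. Otherwise choose $y\in\om$ with $|y-x|\le CR$ and $d(y)\approx R$. We move from $x$ to $y$, change the time at $y$ in a bounded number of steps, and return to $x$. Each move costs at most $CKR^\sigma=CK|t-\bar t|^{\gamma/2}$.
\end{proof}

For locally Lipschitz $u$, we write $u=\cO(\phi(d))$ if $|u|+d|Du|+d^m|u_t|\le C\phi(d)$ almost everywhere. By Lemma \ref{lem:whitney}, a bounded function with $d|Du|+d^m|u_t|\le Cd^\sigma$ belongs to $\C^\gamma$. In particular, a function that is $\cO(d^\sigma)$ belongs to $\C^\gamma$ and has zero trace.

We will also use the following fact:
\begin{equation}\label{eq:quotient}
u\in C^{1,\sigma}(\ol\om),\ \ u=0\text{ on }\pa\om\quad\Longrightarrow\quad |u/d|+d^{1-\sigma}|D(u/d)|\le C\|u\|_{C^{1,\sigma}}.
\end{equation}
Indeed, let $d$ be differentiable at $x$, and let $\bar x$ be the nearest boundary point. Then $Dd(x)=\nu(\bar x)$, so both $Du(x)$ and $(u/d)Dd(x)$ equal $Du(\bar x)+O(d^\sigma)$. In particular, the weights allowed in \cite{JTXZ} satisfy \eqref{eq:structure}.

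\subsection{A regularized distance}

\begin{lem}\label{lem:rho}
There is $\rho\in C^\infty(\om)\cap C^1(\ol\om)$ with $\rho\approx d$ and $d|D^2\rho|\to0$ as $d\to0$. Suppose moreover that \eqref{eq:domain} holds, and that $\mu=2$ or $\kappa\le2$. Then $\rho$ can be chosen so that
\begin{equation}\label{eq:rho}
D^2\rho=\cO(\varpi(d)/d)\ \text{ if }\mu\ne2,\qquad |D^2\rho|+d^{1-\sigma}|D^3\rho|\le C\ \text{ if }\mu=2.
\end{equation}
Consequently $D^2\rho=\cO(d^{\sigma-1})$, and $D\rho$, $\rho/d$ and $\rho^{2-\mu}D^2\rho$ belong to $\C^\gamma$.
\end{lem}

\begin{proof}
A partition of unity gives a defining function $F$ on $\R^n$, as regular as $\pa\om$, with $F\approx d$ in $\om$. By \cite[Chapter VI, Theorem 2]{St}, there is $\delta\in C^\infty(\om)$ with $\delta\approx d$ and $|D^k\delta|\le C_kd^{1-k}$. Take $\eta\in C_c^\infty(B_1)$ with integral one and vanishing moments of orders one and two. For a small $\va>0$, set
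\[
\rho(x)=\int F(y)\,(\va\delta(x))^{-n}\eta\Big(\frac{x-y}{\va\delta(x)}\Big)\,dy.
\]
Then $|\rho-F|\le C\va d$, so $\rho\approx d$.

This operation reproduces quadratic polynomials. Subtract from $F$ its Taylor polynomial $F_x$ of degree one at $x$, and differentiate the kernel. This gives $|D^k(\rho-F_x)(x)|\le C_kd^{1-k}\varpi_F(d)$, where $\varpi_F$ is the modulus of continuity of $DF$. If $F\in C^{2,\sigma}$, the Taylor polynomial of degree two gives the bound $C_kd^{2+\sigma-k}$ instead. This proves the first assertion and \eqref{eq:rho}. The rest follows from Lemma \ref{lem:whitney}, \eqref{eq:quotient} and $\varpi(d)\le C\min\{d^\sigma,d^{\kappa-1}\}$.
\end{proof}

On $\pa\om$ we have $D\rho=|D\rho|\nu\ne0$. The next lemma needs only $\pa\om\in C^1$.

\begin{lem}\label{lem:trace}
Let $\mu\ne2$ and $u\in C^2(\om)$. If $M=d^{2-\mu}D^2u$ extends continuously to $\ol\om$, then $M$ is a multiple of $\nu\otimes\nu$ at each point of $\pa\om$.
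\end{lem}

\begin{proof}
Let $0\in\pa\om$ and $\nu(0)=e_n$. As $r\to0$, the Hessians of $r^{-\mu}u(ry)$ converge locally uniformly in $\{y_n>0\}$ to $y_n^{\mu-2}M(0)$. The identity $\pa_nu_{ij}=\pa_iu_{nj}$ passes to the limit in the sense of distributions. For $i<n$ it gives $(\mu-2)M_{ij}(0)=0$.
\end{proof}

\subsection{Lower-order terms and model functions}

From here to the end of Section \ref{sec:global}, the hypotheses of Theorem \ref{thm:main} are in force. Since $\omega/\rho\in\C^\gamma$ is bounded away from zero, we can absorb its powers into $a^{ij}$, $b^i$ and $f$. So we assume $\omega=\rho$. We extend the coefficients to $t<0$ by their values at $t=0$, and write
\[
\cL v=\rho^{-\beta}Lv,\qquad \cD v=\big(\rho^{-\beta}v,\ \rho^{-\beta}v_t,\ \rho^{2-\mu}Dv,\ \rho^{2-\mu}D^2v\big).
\]
Then $\cL v$ is a linear combination of the entries of $\cD v$ with coefficients in $\C^\gamma$.

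\begin{lem}\label{lem:lower}
If $v\in\X(\om\times I)$, then $\|\cD v\|_{\C^\gamma}\le C\|v\|_\X$. The traces of $\rho^{-\beta}v$ and $\rho^{-\beta}v_t$ vanish if $\beta\ne1$, and that of $\rho^{2-\mu}Dv$ vanishes if $\beta\ne\al$. If $\sigma\le\mu-1$, then also $\|v\|_{\C^\gamma}+\|Dv\|_{\C^\gamma}\le C\|v\|_\X$.
\end{lem}

\begin{proof}
Let $\|v\|_\X=1$, so that $|D^2v|\le d^{\mu-2}$ and $|v_t|\le d^{\beta}$. Integration along segments transversal to $\pa\om$ gives $|Dv|\le C\Theta(d)$, and then $v=\cO(d\,\Theta(d))$.

On a cylinder $W=W(z)$ with $r=d(x)$, comparing $Dv$ with a difference quotient of step $h\le r/4$ gives
\[
|Dv(y,t_1)-Dv(y,t_2)|\le C\big(hr^{\mu-2}+|t_1-t_2|r^\beta/h\big).
\]
With $h=\frac14r^{\al/2}|t_1-t_2|^{1/2}$ we obtain $[Dv]^*_W\le Cr^{\mu-1}$. By Lemma \ref{lem:whitney}, this proves the last assertion, and also that $Dv\in\C^\gamma$ when $\mu=2$. If $\mu\neq2$, then (A2) gives
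\[
|\rho^{2-\mu}Dv|^*_W\le Cr^{2-\mu}\Theta(r)\le Cr^\sigma .
\]

If $\beta\ne1$, then $\rho^{-\beta}v=\cO(d^{1-\beta}\Theta(d))=\cO(d^\sigma)$, by (A1) and $\sigma<m$. Integrating in $t$ shows that the trace of $\rho^{-\beta}v_t$ vanishes too. If $\beta=1$, then $|D^2v|\le Cd^{\sigma-1}$, so $v(\cdot,t)$ is bounded in $C^{1,\sigma}(\ol\om)$. Now \eqref{eq:quotient} and $|v_t/d|\le1$ give $v/d\in\C^\gamma$.
\end{proof}

The profile generated by the source term is
\[
\Psi=\frac{\rho^\mu}{\mu(\mu-1)}\ \text{ if }\mu\ne1,\qquad\Psi=\rho\log\rho\ \text{ if }\mu=1.
\]

\begin{lem}\label{lem:blocks}
The functions $\rho$ and $\Psi$ belong to $\X$. So does $t\rho$ if $\beta=1$, and so does $x_i\rho$ if $\beta=\al$. Moreover,
\[
\cD\Psi=(0,0,0,D\rho\otimes D\rho)+\cO(d^\sigma),
\]
and $\cD\rho=\cO(d^{\sigma+(1-\mu)_+})$ if $\beta\notin\{1,\al\}$.
\end{lem}

\begin{proof}
We have $\cD\rho=(\rho^{1-\beta},0,\rho^{2-\mu}D\rho,\rho^{2-\mu}D^2\rho)$. The claims about $\rho$ follow from (A1), (A2) and Lemma \ref{lem:rho}. When $\mu<1$, we also use that $1-\beta=m+1-\mu$ and $2-\mu$ both exceed $\sigma+1-\mu$. For $\mu\ne1$,
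\[
\cD\Psi=\Big(\frac{\rho^m}{\mu(\mu-1)},\ 0,\ \frac{\rho D\rho}{\mu-1},\ D\rho\otimes D\rho+\frac{\rho D^2\rho}{\mu-1}\Big),
\]
and $\rho^m$, $\rho D\rho$ and $\rho D^2\rho$ are all $\cO(d^\sigma)$. For $\mu=1$, these three terms acquire a logarithmic factor. It is absorbed by $\sigma<m_*$ in the first two, and by the logarithm in $\varpi$ in the third. The product rule gives the claims about $t\rho$ and $x_i\rho$.
\end{proof}

The change of variables $(x,t)\mapsto(x/r,t/r^m)$ turns $r^mL$ on $W'(z)$, where $r=d(x)$, into a uniformly parabolic operator with bounded H\"older norms. The interior Schauder estimate \cite[Chapter IV, Theorem 10.1]{LSU} therefore takes the form
\begin{equation}\label{eq:interior}
|\cD u|^*_{W(z)}\le C\Big(r^{-\mu}\sup_{W'(z)}|u|+|\cL u|^*_{W'(z)}\Big),\qquad t>2r^m.
\end{equation}
If $u(\cdot,0)=0$, the same estimate holds with $B_{r/4}(x)\times[0,2r^m]$ and $B_{r/2}(x)\times[0,2r^m]$ in place of $W(z)$ and $W'(z)$.

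\section{Boundary H\"older estimates and existence}\label{sec:holder}

For $z_0=(x_0,t_0)\in\pa\om\times[0,T]$ and $r\le1$, let
\[
Q_r(z_0)=(\om\cap B_r(x_0))\times(t_0-r^m,t_0].
\]
Let $\cS(Q_r(z_0))$ be the class of continuous functions on $\ol{Q_r(z_0)}$ that vanish where $x\in\pa\om$, and whose weak derivatives $w_t$, $Dw$, $D^2w$ are bounded on $\{d>\delta\}$ for each $\delta>0$. The comparison principle for strong solutions \cite[Chapter VII]{Lie96} holds in this class: apply it on $\{d>\delta\}$ and let $\delta\to0$.

Fix $0<\va<\min\{1,m,\mu\}$. Since
\[
L\rho^\va=\va\rho^{\va-m}\big[(1-\va)a^{ij}\rho_i\rho_j-\rho(a^{ij}\rho_{ij}+b^i\rho_i)+\va^{-1}c\rho^m\big],
\]
there are $c_0>0$ and $r_0\in(0,1)$ such that
\begin{equation}\label{eq:barrier}
L\rho^\va\ge c_0\rho^{\va-m}\qquad\text{in }\{d<r_0\}.
\end{equation}

\begin{lem}\label{lem:decay}
If $r\le r_0$ and $w\in\cS(Q_r(z_0))$, then
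\[
|w|\le C(d/r)^\va\big(\|w\|_{L^\infty(Q_r(z_0))}+r^\mu\|\cL w\|_{L^\infty(Q_r(z_0))}\big)\qquad\text{in }Q_{3r/4}(z_0).
\]
\end{lem}

\begin{proof}
Normalize the last factor to be one. Fix $\bar z\in Q_{3r/4}(z_0)$, and consider
\[
\phi=r^{-2}|x-\bar x|^2+r^{-m}(\bar t-t)\qquad\text{in }Q_r(z_0)\cap\{t\le\bar t\}.
\]
Then $\phi\ge0$, and $\phi\ge c_1>0$ on the part of the parabolic boundary where $x\in\om$. Since $\va-m<\min\{0,\al,\beta\}$,
\[
|L\phi|+|Lw|\le Cr^{-m}\big(1+(\rho/r)^\al+(\rho/r)^\beta\big)\le Cr^{-m}(\rho/r)^{\va-m}.
\]
By \eqref{eq:barrier} and comparison, $|w|\le\phi/c_1+C(\rho/r)^\va$. Now evaluate at $\bar z$.
\end{proof}

\begin{prop}\label{prop:existence}
Problem \eqref{eq:main} has a unique classical solution, and
\[
\|v\|_{L^\infty}\le C(\|g_0\|_{L^\infty}+\|f\|_{L^\infty}).
\]
\end{prop}

\begin{proof}
Uniqueness follows from the maximum principle. By \eqref{eq:barrier}, for large $\Lambda\ge\|c\|_{L^\infty}$ the function $B=e^{\Lambda t}\rho^\va$ satisfies $LB\ge c_0\rho^{\va-m}\ge C^{-1}\rho^\beta$ in all of $\om\times(0,T]$.

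Exhaust $\om$ by smooth domains $\om_k\Subset\om$. Choose $\chi_k\in C_c^\infty(\om_k)$ with $0\le\chi_k\le1$, eventually equal to one on each compact set. Let $v_k$ solve the uniformly parabolic problem in $\om_k$ with zero lateral values and initial value $\chi_kg_0$. For each $\delta>0$ there is $K_\delta$ with $|g_0|\le\delta+K_\delta\rho^\va$, and comparison gives
\[
|v_k|\le\delta e^{\Lambda t}+(K_\delta+C\|f\|_{L^\infty})B.
\]
By the interior estimates and the usual local barriers at $t=0$, a subsequence converges locally uniformly in $\om\times[0,T]$ to a solution $v$ with initial value $g_0$. As $\delta$ is arbitrary, $v\to0$ uniformly at $\pa\om$. The choice $\delta=\|g_0\|_{L^\infty}$, $K_\delta=0$ gives the stated bound.
\end{proof}

\section{Schauder expansions at boundary points}\label{sec:expansion}

\subsection{Higher-order estimates on a half cylinder}

Write $x=(x',x_n)$ and $Q_r^+=(B_r\cap\{x_n>0\})\times(-r^m,0]$. Let $A$ be a constant symmetric positive definite matrix. The equation
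\begin{equation}\label{eq:model}
h_t=x_n^\al A^{ij}h_{ij}\ \text{ in }Q_1^+,\qquad h=0\ \text{ on }\{x_n=0\}
\end{equation}
has the solutions
\[
H_0=x_n,\qquad H_i=x_ix_n-\frac{A^{in}}{A^{nn}}x_n^2\ \ (1\le i<n),\qquad H_n=tx_n+\frac{x_n^{1+m}}{m(m+1)A^{nn}}.
\]

\begin{lem}\label{lem:model}
Let $h\in C(\ol{Q_1^+})$ be a classical solution of \eqref{eq:model} with $|h|\le1$. There are constants $q_0,\dots,q_n$ with $|q_j|\le C$ such that
\[
\Big|h-\sum_{j=0}^nq_jH_j\Big|\le Cr^{1+2m_*}\quad\text{in }Q_r^+,\qquad 0<r\le\tfrac12.
\]
Here $C$ depends only on $n$, $\al$ and the ellipticity constants of $A$.
\end{lem}

\begin{proof}
\textbf{Step 1.} We show that $|h|\le C_Rx_n$ in $Q_R^+$ for each $R<1$. Let
\[
\Phi(\xi)=\int_0^\xi\exp\Big(-\frac{w^m}{m^2A^{nn}}\Big)\,dw.
\]
Then $\Phi$ is bounded, $\Phi(\xi)\le\xi$, and $\Phi(x_n(1+t)^{-1/m})$ solves the equation in \eqref{eq:model}. For $|\bar x'|\le R$ and $K=1+\operatorname{tr}A/A^{nn}$, the function
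\[
B=\frac{\Phi(x_n(1+t)^{-1/m})}{\Phi(\infty)}+\frac{|x'-\bar x'|^2+K(2x_n-x_n^2)}{(1-R)^2}
\]
is a nonnegative supersolution. It is at least one on $\{|x|=1\}$, and in the limit $t\downarrow-1$ with $x_n>0$. Since $h\to0$ as $x_n\to0$, comparison gives $|h|\le B$. Now take $x'=\bar x'$.

\textbf{Step 2.} Interior estimates at scale $x_n$ then give $|Dh|\le C_R$ and $|h_t|\le C_Rx_n^{1-m}$ in $Q_R^+$. Hence
\[
|h(x,t)-h(x,\bar t)|\le C_R\min\{x_n,\,x_n^{1-m}|t-\bar t|\}\le C_R|t-\bar t|^{\min\{1,1/m\}}.
\]
Problem \eqref{eq:model} is invariant under translations in $(x',t)$, so these bounds also apply to increments of $h$ in those variables, on smaller cylinders.

Recall from \cite[Lemma 5.6]{CC} that a bounded function whose difference quotients of order $\theta$ are uniformly $C^{\theta'}$ is $C^{\theta+\theta'}$ if $\theta+\theta'<1$, and Lipschitz if $\theta+\theta'>1$. After finitely many applications, $h$ is Lipschitz in $(x',t)$. Applying Step 1 to its difference quotients gives $|h_t|+|D_{x'}h|\le C_Rx_n$. So these derivatives again solve \eqref{eq:model} in smaller cylinders. By induction, each $\tilde h=\pa_t^kD_{x'}^lh$ satisfies
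\[
|\tilde h|\le C_{k,l}\,x_n,\qquad|D\tilde h|\le C_{k,l}\qquad\text{in }Q_{3/4}^+.
\]

\textbf{Step 3.} Write the equation as
\begin{equation}\label{eq:ode}
A^{nn}h_{nn}=x_n^{m-2}h_t-2\sum_{i<n}A^{in}h_{in}-\sum_{i,j<n}A^{ij}h_{ij}.
\end{equation}
By Step 2, $|h_{nn}|\le Cx_n^{m_*-1}$. Thus $q(x',t)=h_n(x',0,t)$ exists, and
\[
h_n=q+O(x_n^{m_*}),\qquad h=qx_n+O(x_n^{1+m_*}).
\]
The same holds for every $\tilde h$, so $q$ is smooth with bounded derivatives. Inserting the expansions of $h_t$ and $h_{in}$ in \eqref{eq:ode} gives
\[
A^{nn}h_{nn}=x_n^{m-1}\pa_tq-2\sum_{i<n}A^{in}\pa_iq+O(x_n^{2m_*-1}).
\]
Integrate twice in $x_n$, and expand $q$, $\pa_tq$ and $\pa_iq$ at the origin. Since $|x'|+|t|\le2r^{m_*}$ in $Q_r^+$, the lemma follows with $q_0=q(0)$, $q_i=\pa_iq(0)$ and $q_n=\pa_tq(0)$.
\end{proof}

Let the index set $J$ consist of $0$, together with $1,\dots,n-1$ if $\beta=\al$, and together with $n$ if $\beta=1$. For $j\in J$, the degree $\mu_j$ of $H_j$ is $\mu_0=1$, and $\mu_j=\mu$ otherwise. By (A1) and (A2), every $H_j$ with $j\notin J$ has degree greater than $\kappa$. Also $\kappa<1+2m_*$, because $\mu\le1+m_*$ and $\sigma<m_*$. Hence there is $\kappa'>\kappa$ such that, in Lemma \ref{lem:model},
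\begin{equation}\label{eq:modelJ}
\Big|h-\sum_{j\in J}q_jH_j\Big|\le Cr^{\kappa'}\quad\text{in }Q_r^+,\qquad 0<r\le\tfrac12.
\end{equation}

\subsection{Variable coefficients and curved boundaries}

Fix $z_0=(x_0,t_0)\in\pa\om\times[0,T]$, and use orthonormal coordinates in which $x_0=0$ and $\nu(x_0)=e_n$. Put $\Gamma=|D\rho(x_0)|$, and $\ell(u)=(\cL u)(z_0)$ for $u\in\X$. By Lemma \ref{lem:blocks},
\[
\ell(\Psi)=-\Gamma^2a^{nn}(z_0)
\]
is bounded away from zero. For $j\in J$, define
\[
P_0=\rho-\frac{\ell(\rho)}{\ell(\Psi)}\Psi,\qquad
P_i=x_i\rho-\frac{a^{in}(z_0)}{\Gamma a^{nn}(z_0)}\rho^2,\qquad
P_n=(t-t_0)\rho+\frac{\rho^{1+m}}{m(m+1)\Gamma^2a^{nn}(z_0)}.
\]
These functions are bounded in $\X(\om\times[-1,T])$, uniformly in $z_0$. They satisfy $\ell(P_j)=0$, because $\ell(x_i\rho)=-2\Gamma a^{in}(z_0)$ if $\beta=\al$, and $\ell((t-t_0)\rho)=1$ if $\beta=1$.

We have $P_0=\rho$ unless $\beta\in\{1,\al\}$, in which case $\mu>1$. Therefore, with $A=\Gamma^\al(a^{ij}(z_0))$,
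\begin{equation}\label{eq:blowP}
r^{-\mu_j}P_j(ry,t_0+r^m\tau)\to\Gamma H_j(y,\tau)\qquad\text{as }r\to0.
\end{equation}
The convergence is locally uniform in $\{y_n>0\}$ and uniform in $z_0$. On the rescaled $Q_r(z_0)$, the left side is bounded by $Cd(ry)/r$.

For $P=\sum_{j\in J}p_jP_j$, put $\|P\|_r=\max_j|p_j|r^{\mu_j-\kappa}$. We claim that, for $0<\bar r\le r\le1$ and $z=(x,t)$ with $d(x)\le\bar r$,
\begin{equation}\label{eq:P}
\sup_{Q_{\bar r}(z_0)}|\cL P|+[\cL P]^*_{W'(z)}+[\cD P]^*_{W'(z)}\le C\|P\|_r\,r^\sigma\bar r^\sigma.
\end{equation}
If $\mu\ge1$, then $|p_j|\le\|P\|_r\,r^\sigma$ for all $j$. The claim then follows from $\ell(P)=0$, \eqref{eq:bdholder} and Lemmas \ref{lem:whitney} and \ref{lem:lower}. If $\mu<1$, then $P=p_0\rho$. By Lemma \ref{lem:blocks}, the left side of \eqref{eq:P} is at most
\[
C\|P\|_r\,r^{\kappa-1}\bar r^{\sigma+1-\mu}=C\|P\|_r\,r^\sigma\bar r^\sigma(\bar r/r)^{1-\mu},
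\]
which proves the claim.

\begin{lem}\label{lem:improve}
There are $\theta,\eta,r_1\in(0,1)$ and $C_0$, depending only on $n,\al,\beta,\gamma,\lambda,T,\om$, with the following property. If $r\le r_1$ and $w\in\cS(Q_r(z_0))$ satisfies
\[
|w|\le r^\kappa,\qquad|\cL w|\le\eta r^\sigma\qquad\text{in }Q_r(z_0),
\]
then there is $P$ with $\|P\|_r\le C_0$ such that $|w-P|\le(\theta r)^\kappa$ in $Q_{\theta r}(z_0)$.
\end{lem}

\begin{proof}
Apply \eqref{eq:modelJ}, after a dilation, to solutions in $Q_{1/2}^+$, for all matrices $\Gamma^\al(a^{ij}(z_0))$ allowed by the data. This gives $|q_j|\le C_1$ and an error of at most $C_1\theta^{\kappa'}$ in $Q_\theta^+$, for $\theta\le1/4$. Fix $\theta$ with $C_1\theta^{\kappa'}\le\theta^\kappa/2$, and let $C_0=C_1/\min_{\pa\om}|D\rho|$.

If the lemma fails, there are operators, points $z_k=(x_k,t_k)$, numbers $r_k,\eta_k\to0$ and functions $w_k$ for which the conclusion is false. In the coordinates attached to $x_k$, set
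\[
h_k(y,\tau)=r_k^{-\kappa}w_k(r_ky,t_k+r_k^m\tau),\qquad\rho_k(y)=\rho(r_ky)/r_k.
\]
Then $|h_k|\le1$ and
\[
\big|\pa_\tau h_k-\rho_k^\al(a_k^{ij}D_{ij}h_k+r_kb_k^iD_ih_k)+r_k^mc_kh_k\big|\le\eta_k\rho_k^\beta,
\]
where $a_k,b_k,c_k$ are the rescaled coefficients. Lemma \ref{lem:decay} gives $|h_k|\le C\rho_k^\va$ in the rescaled $Q_{3r_k/4}(z_k)$.

Along a subsequence, the rescaled domains converge to $Q_1^+$, $\rho_k\to\Gamma y_n$ for some $\Gamma>0$, and $a_k$ converges uniformly to a constant matrix $a_\infty$. By the interior $W^{2,1}_{n+3}$ estimates \cite[Chapter VII]{Lie96}, we may assume that $h_k\to h$ locally uniformly, and weakly in $W^{2,1}_{n+3,\mathrm{loc}}$. The limit solves the equation in \eqref{eq:model} with $A=\Gamma^\al a_\infty$, so it is smooth in $Q_1^+$. It also satisfies $|h|\le Cy_n^\va$ in $Q_{3/4}^+$.

Let $q_j$ be the coefficients of $h$ in \eqref{eq:modelJ}, and put
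\[
P^{(k)}=\Gamma^{-1}\sum_{j\in J}q_jr_k^{\kappa-\mu_j}P_j,
\]
with the $P_j$ attached to $z_k$. Then $\|P^{(k)}\|_{r_k}\le C_0$. We use \eqref{eq:blowP} where $\rho_k>\delta$, and the bound $C\delta^\va$ for both rescaled functions where $\rho_k\le\delta$. Letting $k\to\infty$ and then $\delta\to0$ gives
\[
\limsup_{k\to\infty}\ r_k^{-\kappa}\sup_{Q_{\theta r_k}(z_k)}|w_k-P^{(k)}|\le\theta^\kappa/2,
\]
a contradiction.
\end{proof}

\begin{thm}\label{thm:expansion}
Let $0<R\le1$, and let $w\in\cS(Q_R(z_0))$ satisfy
\[
|w|\le N\ \text{ in }Q_R(z_0),\qquad|\cL w|\le Nr^\sigma\ \text{ in }Q_r(z_0)\ \text{ for all }r\le R.
\]
There are $r_2\in(0,R]$ and $C$, depending only on $R$ and the data in Lemma \ref{lem:improve}, such that for each $r\le r_2$ some $P=\sum_{j\in J}p_jP_j$ satisfies
\[
\sup_{Q_r(z_0)}|w-P|\le CNr^\kappa
\]
and
\[
\sup_{Q_r(z_0)}|\cL P|+[\cL P]^*_{W'(z)}+[\cD P]^*_{W'(z)}\le CNr^\sigma\qquad\text{whenever }d(x)\le r.
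\]
\end{thm}

\begin{proof}
Let $C_2$ be the constant in \eqref{eq:P}. Choose $r_2\le\min\{R,r_1\}$ so small that the radii $R_k=\theta^kr_2$ satisfy $C_0C_2\sum_{k\ge0}R_k^\sigma\le\eta/2$. After dividing $w$ by a constant, we may assume $N=\min\{r_2^\kappa,\eta/2\}$.

We construct $\Pi_0,\Pi_1,\dots$ with $\|\Pi_k\|_{R_k}\le C_0$ such that $w_k=w-\sum_{i<k}\Pi_i$ satisfies $|w_k|\le R_k^\kappa$ in $Q_{R_k}(z_0)$. This bound holds for $k=0$. If $\Pi_0,\dots,\Pi_{k-1}$ have been constructed, then \eqref{eq:P} gives
\[
|\cL w_k|\le\Big(\frac\eta2+C_0C_2\sum_{i<k}R_i^\sigma\Big)R_k^\sigma\le\eta R_k^\sigma\qquad\text{in }Q_{R_k}(z_0),
\]
and Lemma \ref{lem:improve} provides $\Pi_k$. For $R_{k+1}<r\le R_k$, take $P=\sum_{i<k}\Pi_i$ and sum \eqref{eq:P} over $i$.
\end{proof}

\section{Global estimates}\label{sec:global}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:main}}]
Existence, uniqueness and the $L^\infty$ bound are Proposition \ref{prop:existence}. In each part, let $N$ denote the sum of norms on the right side of the estimate to be proved.

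Away from $\pa\om$, the classical Schauder estimates apply. By Lemma \ref{lem:whitney}, it therefore suffices to prove
\begin{equation}\label{eq:goal}
[\cD v]^*_{W(z_1)}\le CNr^\sigma
\end{equation}
for $z_1=(x_1,t_1)$ with $r=d(x_1)$ small. Let $x_0\in\pa\om$ be nearest to $x_1$, and put $z_0=(x_0,t_1)$ and $K=\max\{2,4^{1/m}\}$. Then $W'(z_1)\subset Q_{Kr}(z_0)$.

\textbf{Step 1: part (i).} Let $t_1\ge t_*$, $R=\min\{1,(t_*/2)^{1/m}\}$ and
\[
w=v-\frac{f(z_0)}{\ell(\Psi)}\Psi .
\]
Then $\cL w$ has $\C^\gamma$ norm at most $CN$ and vanishes at $z_0$. By \eqref{eq:bdholder}, Theorem \ref{thm:expansion} applies. With the function $P$ at scale $Kr$, the difference $u=w-P$ satisfies
\[
\sup_{W'(z_1)}|u|\le CNr^\kappa,\qquad|\cL u|^*_{W'(z_1)}\le CNr^\sigma .
\]
By \eqref{eq:interior}, $[\cD u]^*_{W(z_1)}\le CNr^\sigma$. Adding the bounds for $\cD P$ and $\cD\Psi$ gives \eqref{eq:goal}. The identities \eqref{eq:traces} follow from Lemmas \ref{lem:trace} and \ref{lem:lower} and the equation.

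\textbf{Step 2: reduction in part (ii).} If $v\in\X(\om\times[0,T])$, then $g_0\in\X(\om)$. For $\beta\ne1$, Lemma \ref{lem:lower} and the equation then give \eqref{eq:compat}.

For the converse, replace $v$ by $v-g_0$ and $f$ by $f-\cL g_0$. By Lemma \ref{lem:lower}, we may thus assume that $g_0=0$, and that $f=0$ on $\pa\om\times\{0\}$ if $\beta\ne1$. With $x_0$ as above, put
\[
\tilde v=v-f(x_0,0)\,t\rho,\qquad\tilde f=\cL\tilde v .
\]
The subtracted term is zero unless $\beta=1$. In that case it lies in $\X$, and $\cL(t\rho)=1+t\cL\rho$. So in all cases
\[
\tilde v(\cdot,0)=0,\qquad\|\tilde f\|_{\C^\gamma(\om\times[0,T])}\le CN,\qquad\tilde f(x_0,0)=0,
\]
and it suffices to prove \eqref{eq:goal} for $\tilde v$.

Extend $\tilde v$ and $\tilde f$ by zero to $t<0$. Away from $\pa\om$, the function $\tilde v$ is $C^{2,1}_{x,t}$ up to $t=0$. Hence the extension lies in $\cS(Q_1(z_0))$ and satisfies $\cL\tilde v=\tilde f$ almost everywhere. Moreover,
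\[
|\tilde f-\tilde f(z_0)|\le CN\bar r^\sigma\qquad\text{in }Q_{\bar r}(z_0),\quad\bar r\le1 .
\]
At positive times this is \eqref{eq:bdholder}. If $Q_{\bar r}(z_0)$ reaches negative times, then $t_1<\bar r^m$, and so $|\tilde f(z_0)|\le CNt_1^{\sigma/m}\le CN\bar r^\sigma$. Thus Theorem \ref{thm:expansion} applies to $w=\tilde v-\tilde f(z_0)\Psi/\ell(\Psi)$.

\textbf{Step 3: conclusion of part (ii).} If $t_1>2r^m$, we conclude exactly as in Step 1. Otherwise $W(z_1)\subset B_{r/4}(x_1)\times[0,2r^m]$, and we use Step 2 with $t_1$ replaced by $2r^m$. Theorem \ref{thm:expansion} at scale $Kr$ gives a function $\hat P=P+\tilde f(z_0)\Psi/\ell(\Psi)$, affine in $t$, with
\[
|\tilde v-\hat P|\le CNr^\kappa\qquad\text{in }B_{r/2}(x_1)\times(-2r^m,2r^m].
\]
Since $\tilde v=0$ for $t\le0$, we have $|\hat P|\le CNr^\kappa$ on the lower half of this cylinder. As $\hat P$ is affine in $t$, the same bound holds on the whole cylinder.

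Hence $|\tilde v|\le CNr^\kappa$ on $U=B_{r/2}(x_1)\times[0,2r^m]$. Also $|\tilde f|^*_U\le CNr^\sigma$, because $\tilde f(x_0,0)=0$. The version of \eqref{eq:interior} for zero initial values now gives \eqref{eq:goal}.
\end{proof}

\section{Necessity of the conditions}\label{sec:necessity}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:converse}}]
Classical solutions are unique. So the hypothesis implies that every classical solution with $f\in\C^\gamma$, for one of the stated operators, lies in $\X(\om\times[T/2,T])$. In Steps 1--4 the operator is $\pa_t-d^\al\Delta$.

\textbf{Step 1: condition (A0).} Suppose $\beta\le\al-2$, and let $v$ be a classical solution with $f=1$. Then $V=\int_{T/2}^Tv\,dt$ belongs to $C_0(\ol\om)$, and near $\pa\om$,
\[
-\Delta V=d^{-\al}\Big(\frac T2d^\beta-v(\cdot,T)+v(\cdot,T/2)\Big)\ge\frac T4d^{-2}.
\]
Comparison in $B=B_{d(x)/2}(x)$ gives $V(x)\ge\min_{\pa B}V+c_1$, with $c_1>0$ independent of $x$. This is impossible as $d(x)\to0$. Hence $\mu>0$.

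\textbf{Step 2: a stationary solution.} There is a positive $u\in C^2(\om)\cap C_0(\ol\om)$ with
\[
-\Delta u=d^{\mu-2}\qquad\text{in }\om .
\]
Indeed, let $0<\va<\min\{1,\mu\}$, and let $\zeta\in C_0(\ol\om)$ solve $-\Delta\zeta=1$. By the first assertion of Lemma \ref{lem:rho}, $-\Delta(\rho^\va+K\zeta)\ge c_1d^{\va-2}$ in $\om$ for large $K$. With this barrier, $u$ is obtained by exhaustion.

The function $u$ solves \eqref{eq:main} with $f=1$ and $g_0=u$. Hence $M:=d^{2-\mu}D^2u\in\C^\gamma$, and $\operatorname{tr}M=-1$.

Suppose that $\mu=2$. Then $u\in C^2(\ol\om)$. If $Du(x_0)=0$ at some $x_0\in\pa\om$, the positivity of $u$ forces $D^2u(x_0)\ge0$, contrary to $\Delta u=-1$. So $Du\ne0$ on $\pa\om$. If $\pa\om$ is locally the graph of $\varphi$, then $\varphi_i=-(u_i/u_n)(x',\varphi(x'))$. This shows first that $\varphi\in C^2$. By \eqref{eq:bdholder}, $D^2u\in C^\sigma(\pa\om)$, and so $\varphi\in C^{2,\sigma}$. Thus (A2) and \eqref{eq:domain} hold in this case.

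\textbf{Step 3: the boundary when $\mu\ne2$.} By Lemma \ref{lem:trace}, $M=-\nu\otimes\nu$ on $\pa\om$. Since $\nu$ is continuous, \eqref{eq:bdholder} gives $\nu\in C^\sigma$. Fix a boundary point, and choose coordinates in which it is $0$ and $\nu(0)=e_n$. For small $r$,
\begin{equation}\label{eq:hess}
D^2u=d^{\mu-2}\big(-e_n\otimes e_n+O(r^\sigma)\big)\qquad\text{in }\om\cap B_{3r}.
\end{equation}
All constants below are independent of the chosen point.

Let $x\in\pa\om\cap B_r$. Then $|x_n|\le Cr^{1+\sigma}$, and $d(x+we_n)=w(1+O(r^\sigma))$ for $0<w\le r$. Integrating $w\,u_{nn}(x+we_n)$ by parts over $(0,r)$ gives
\begin{equation}\label{eq:parts}
u(x+re_n)=ru_n(x+re_n)+\frac{r^\mu}{\mu}+O(r^\kappa).
\end{equation}
On the segment from $re_n$ to $x+re_n$ we have $d\approx r$, so \eqref{eq:hess} gives $|(D^2u)x|\le Cr^{\kappa-1}$ there. With $\xi=Du(re_n)$, it follows that
\[
u_n(x+re_n)=\xi_n+O(r^{\kappa-1}),\qquad u(x+re_n)-u(re_n)=\xi\cdot x+O(r^\kappa).
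\]
Subtracting \eqref{eq:parts} at $0$ from \eqref{eq:parts} at $x$, we find $|\xi\cdot x|\le Cr^\kappa$.

Next we show that $\xi_n\ge c_1\Theta(r)$ for small $r$. For a fixed small $r_3$, we have $\frac12w^{\mu-2}\le-u_{nn}(we_n)\le2w^{\mu-2}$ on $(0,r_3]$. If $\mu\le1$, the bound follows by integrating over $(r,r_3)$. If $\mu>1$, concavity gives $u_n(0^+)\ge u(r_3e_n)/r_3\ge C^{-1}$, and hence $\xi_n\ge C^{-1}-Cr^{\mu-1}$.

The unit vector $\nu_r=\xi/|\xi|$ therefore satisfies $\nu_r\cdot e_n>0$ and
\[
|\nu_r\cdot x|\le\frac{Cr^\kappa}{\Theta(r)}\le Cr\varpi(r)\qquad\text{on }\pa\om\cap B_r .
\]
Since $\pa\om$ is a $C^1$ graph, this gives $\nu_r\to\nu(0)$ and $|\nu_r-\nu_{r/2}|\le C\varpi(r)$. Summing over dyadic scales, $|\nu_r-\nu(0)|\le C\varpi(r)$. Hence $|\nu(0)\cdot x|\le Cr\varpi(r)$ on $\pa\om\cap B_r$. Comparing this estimate at two nearby boundary points gives $|\nu(x)-\nu(y)|\le C\varpi(|x-y|)$, which is \eqref{eq:domain}.

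\textbf{Step 4: condition (A2).} Let $\mu\ne2$. If $\kappa>2$, then $\varpi(r)=o(r)$, so $\nu$ is locally constant. This is impossible for a bounded domain when $n\ge2$.

Suppose that $\kappa=2$, that is, $\al-\beta=\sigma$. Then $\varpi(r)=r$, and Lemma \ref{lem:rho} gives $D^2\rho=\cO(1)$. With $0\in\pa\om$ and $\nu(0)=e_n$, let
\[
v=x_1\rho\log|x|.
\]
Then
\[
\Delta v=(x_1\Delta\rho+2\rho_1)\log|x|+\frac{2x\cdot D(x_1\rho)+(n-2)x_1\rho}{|x|^2}.
\]
Since $|\rho_1|+\rho\le C|x|$ and $d\le|x|$, we have $\Delta v=\cO(1)$. So $v$ is a stationary solution with $f=-d^\sigma\Delta v\in\C^\gamma$. However, $v_{1n}(re_n)=\rho_n(re_n)\log r+O(1)$. Thus $d^\sigma v_{1n}(re_n)$ tends to zero but is not $O(r^\sigma)$, which contradicts \eqref{eq:bdholder}. This proves (A2).

\textbf{Step 5: condition (A1).} All of Lemma \ref{lem:rho} is now available. Take $\omega=\rho$, and take $a^{ij}=|D\rho|^{-2}\delta_{ij}$ near $\pa\om$. If $\pa\om$ is smooth, we may choose $\rho=d$ near $\pa\om$, and the operator is then $\pa_t-d^\al\Delta$ there.

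Put $y=\rho^m$ and $\tau=t-T$. Let $v=\rho\,U(y,\tau)$, multiplied by a cutoff function of $\rho$ that equals one near $\pa\om$ and is supported where $a^{ij}$ has the above form. Near $\pa\om$, a direct computation gives
\[
f:=\rho^{-\beta}Lv=\rho^{1-\beta}G-|D\rho|^{-2}\rho^{2-\mu}\Delta\rho\,(U+myU_y),
\]
where
\[
G=U_\tau-m(m+1)U_y-m^2yU_{yy}.
\]
Let $H=\tau+y/(m(m+1))$.

Suppose that $\beta+\sigma>1$ and $\beta\ne1$. Take $U=H$. Then $G=0$ and $f\in\C^\gamma$. But near $\pa\om$ we have $\rho^{-\beta}v_t=\rho^{1-\beta}$, which violates \eqref{eq:bdholder}.

Suppose that $\beta+\sigma=1$. Take $U=H\log(y^2+\tau^2)$. The logarithmic terms in $G$ cancel, so $G$ is smooth and homogeneous of degree zero on $\R^2\setminus\{0\}$. Hence $G=\cO(1)$ as a function of $(x,t)$, and $\rho^{1-\beta}G=\cO(d^\sigma)$. The function $Z=U+myU_y$ is bounded and satisfies
\[
d|DZ|+d^m|Z_t|\le Cd^m(1+|\log d|)\le Cd^\sigma.
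\]
So $f\in\C^\gamma$ again. But at $t=T$ we have $\rho^{-\beta}v_t=2m\rho^\sigma\log\rho$ near $\pa\om$, which violates \eqref{eq:bdholder}. This proves (A1).
\end{proof}

\begin{proof}[\textbf{Proof of Corollary \ref{cor:gradient}}]
If the exponents are admissible, \eqref{eq:domain} holds and $\sigma\le\mu-1$, then the two norms are equivalent on $\X$ by Lemma \ref{lem:lower}. So Theorem \ref{thm:main} applies.

Conversely, admissibility is necessary by Theorem \ref{thm:converse}. By Lemma \ref{lem:blocks}, $\Psi$ is then a stationary solution with $f\in\C^\gamma$. Its gradient is unbounded if $\mu\le1$, and has size comparable to $d^{\mu-1}$ near $\pa\om$ if $\mu>1$. By \eqref{eq:bdholder}, $D\Psi\in\C^\gamma$ forces $\sigma\le\mu-1$. The list for $1<\al<2$ is obtained by solving these inequalities for $\gamma$.
\end{proof}

\begin{rem}\label{rem:1d}
Let $n=1$, and take $\rho=d$ near the endpoints. The strict inequality in (A2) was needed in the proof of Theorem \ref{thm:main} only to discard $H_1,\dots,H_{n-1}$ in \eqref{eq:modelJ}. These functions are now absent, so the theorem also holds when $\beta+\sigma=\al$. Nothing more can be allowed. Steps 1 and 5 above show that (A0) and (A1) remain necessary. The function $1-e^{-x}$ solves $v''+v'=0$, which rules out $\beta+\sigma>\al$ with $\beta\ne\al$ for operators with a drift.
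\end{rem}

\begin{rem}\label{rem:2}
Let $\al\ge2$, and let $\om$ be smooth, with a smooth defining function $\rho$. If $\beta\le0$, the argument of Step 1 shows that there is no classical solution with $f=1$. If $\beta>0$, take $0<\va<\beta$ and $c=\rho^{\al-\va}\Delta(\rho^\va)-1$. This coefficient is bounded, and Lipschitz for the metric $d^{-\al/2}|dx|$. The function $v=e^t\rho^\va$ solves $v_t-\rho^\al\Delta v+cv=0$, but $d^{-\beta}v_t$ is unbounded.
\end{rem}

\end{document}
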